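\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sym}{Sym}

\title{On Kerov polynomials for Jack characters:\\ a proof by commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Do\l\k{e}ga and F\'eray proved that the coefficients of Kerov polynomials for
Jack characters are polynomials in $\gamma=(1-\alpha)/\sqrt\alpha$, with a
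prescribed parity and two bounds on the degree. We give a short proof of the
whole statement. We construct the Jack character by applying to the constant
$1$ a product of iterated commutators of two explicit differential operators.
Polynomiality is visible on this formula, and the parity and both bounds follow
from the Leibniz rule. Apart from their normalization, we use only two facts
about Jack polynomials: the one-box Pieri rule and the Laplace--Beltrami
eigenvalue equation.
\end{abstract}

\section{Introduction}

\subsection{Polynomiality of Kerov polynomials}

The Jack character $\Ch_\mu(\lambda)$ is a normalized coefficient in the
power-sum expansion of the Jack polynomial $J^{(\alpha)}_\lambda$.
M.~Lassalle \cite{Lassalle2009} showed that, as a function of $\lambda$, it is a
polynomial in the moments $M_k$, or in the free cumulants $R_k$, of the
transition measure of an anisotropic Young diagram. His construction gives
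coefficients that are rational functions of $\alpha$. The following theorem
removes the denominators.

\begin{theorem}[Do\l\k{e}ga and F\'eray \cite{DF2013,DF2016}]\label{ThmIntro}
In Lassalle's normalization, every coefficient of the expansion of a Jack
character in free cumulants belongs to $\QQ[\alpha]$.
\end{theorem}

The precise form of this result, with the parity and the degree bounds, is
\cite[Theorem 3.1]{DF2013}. We restate it as Theorem~\ref{ThMain} and give it a
new proof.

The original proof starts from Lassalle's existence theorem, which comes from
the theory of shifted symmetric functions. It takes Lassalle's overdetermined
linear system for the unknown coefficients, extracts a triangular subsystem, and
follows the degrees through its inductive solution.
H.~Ben Dali and M.~Do\l\k{e}ga \cite[Section 3]{BDD} later showed that the
coefficients are even integral. They use the integrable hierarchy of Nazarov and
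Sklyanin \cite{NS} to expand another basis in Jack characters by means of
lattice paths, and then invert the transition matrix.
Recently, J.-Y.~Thibon \cite{Thibon} recovered a consequence of the theorem, the
polynomiality of the structure constants of Jack characters, from operators on
symmetric functions. His argument uses path expansions and a triangular
induction. In all three arguments, Jack characters are reached by solving a
system.

\subsection{Dual approach through operators}

We write Jack characters down instead. There are two explicit operators $X$ and
$Y$ on the ring $\QQ[\gamma,M_2,M_3,\dots]$, both describing the removal of one
box, such that
\begin{equation}\label{EqIntro}
\Ch_\mu=X_{\mu_1}\cdots X_{\mu_\ell}\,1,\qquad\text{where}\quad
X_1=X,\quad X_{k+1}=\tfrac1k\,[Y,X_k].
\end{equation}
This formula proves at once that the expansion exists and that it is polynomial
in $\gamma$. The degree bounds come from the cancellation of leading terms in a
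commutator of differential operators. No system has to be solved, and we use
neither shifted symmetric functions, nor the Nazarov--Sklyanin operators, nor
the case $\alpha=1$. The method does not give the integrality proved in
\cite{BDD}, and it says nothing about positivity.

The ingredients of \eqref{EqIntro} are not new. The form of the Pieri rule that
we use is due to S.~Kerov \cite{Kerov}. Commuting the Pieri operators with the
Laplace--Beltrami operator is Lassalle's technique
\cite{Lassalle2008,Lassalle2009}. Producing all Heisenberg generators from the
first one by repeated commutators is an idea of M.~Lehn \cite{Lehn}; see also
\cite{SV}. Finally, $X$ is, up to normalization, the down operator that
G.~Olshanski \cite[Section 7]{Olshanski} wrote as a differential operator in the
moments. Our contribution is to take the commutators among differential
operators in the moments. This yields \eqref{EqIntro}, which we have not found
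in the literature, and the degree count of Section~\ref{SubsectGrad}.

\subsection{Applications}

As in \cite{DF2013}, the main theorem implies Theorem~\ref{ThmIntro} and the
Lapointe--Vinet theorem \cite{LV}. Formula \eqref{EqIntro} also gives a very
short proof of P.~\'Sniady's degree bound for cumulants of Jack characters
\cite{Sniady}.

\medskip
\emph{Outline of the paper.}
Section~\ref{SectDef} contains the definitions and the two classical facts.
Section~\ref{SectPol} contains the proof of the main theorem, and
Section~\ref{SectApp} the applications.

\section{Jack characters and Kerov polynomials}\label{SectDef}

Throughout, $\alpha>0$, and we set
\[a=\sqrt\alpha,\qquad \gamma=a^{-1}-a.\]
A partition $\mu$ has size $|\mu|$, length $\ell(\mu)$ and $m_k(\mu)$ parts
equal to $k$, and $z_\mu=\prod_k k^{m_k(\mu)}m_k(\mu)!$. For any family $(x_k)$
we write $x_\mu=x_{\mu_1}x_{\mu_2}\cdots$.

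\subsection{Jack characters}

The Jack polynomials $J_\lambda=\sum_\rho\theta_\rho(\lambda)\,p_\rho$ of
\cite[VI.10]{Macdonald} form a basis of the ring $\Sym$ of symmetric functions
with real coefficients. They are normalized by
$\theta_{1^{|\lambda|}}(\lambda)=1$. Following \cite{DF2013}, we put
\[
\Ch_\mu(\lambda)=a^{-(|\mu|-\ell(\mu))}
\binom{|\lambda|-|\mu|+m_1(\mu)}{m_1(\mu)}\,z_\mu\,
\theta_{\mu,1^{|\lambda|-|\mu|}}(\lambda)
\]
if $|\lambda|\ge|\mu|$, and $\Ch_\mu(\lambda)=0$ otherwise.

Let $q_k=a^{k-1}p_k$ and $\partial_k=k\,\partial/\partial q_k$, and let
$\varepsilon$ be the specialization $q_1=1$, $q_2=q_3=\dots=0$. For
$|\rho|=|\lambda|$, the number $\varepsilon(\partial_\mu p_\rho)$ vanishes unless
$\rho=(\mu,1^{|\lambda|-|\mu|})$, in which case it is the factor in front of
$\theta$ above. Hence
\begin{equation}\label{EqCh}
\Ch_\mu(\lambda)=\varepsilon(\partial_\mu J_\lambda),\qquad
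\varepsilon(J_\lambda)=1.
\end{equation}

\subsection{Interlacing coordinates and transition measure}

The box in row $i$ and column $j$ is the square $[j-1,j]\times[i-1,i]$, and the
\emph{content} of a point $(s,t)$ is $as-t/a$. Let $\II_\lambda$ be the set of
contents of the north-east vertices of the removable boxes of $\lambda$. Let
$\OO_\lambda$ be the set of contents of the south-west vertices of its addable
boxes. These two sets interlace. The \emph{moments} $M_k(\lambda)$ of the
transition measure are defined by
\[
G_\lambda(z)=\frac{\prod_{y\in\II_\lambda}(z-y)}{\prod_{x\in\OO_\lambda}(z-x)}
=\sum_{k\ge0}M_k(\lambda)\,z^{-k-1}.
\]

For $y\in\II_\lambda$, let $\lambda\setminus y$ be the diagram obtained by
removing the corresponding box. The other vertices of this box have contents
$y+\gamma$ (south-west), $y-a$ and $y+a^{-1}$. The removal deletes $y$ from $\II$
and adds $y+\gamma$ to $\OO$. Each of $y-a$ and $y+a^{-1}$ is either deleted from
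$\OO$ or added to $\II$. Since $(u+a)(u-a^{-1})=u(u-\gamma)-1$, we get
\begin{equation}\label{EqRemove}
G_{\lambda\setminus y}(z)=G_\lambda(z)\left(1-\frac1{(z-y)(z-y-\gamma)}\right).
\end{equation}
As $G_\emptyset(z)=1/z$, it follows that $M_0=1$, $M_1=0$ and
$M_2(\lambda)=|\lambda|$.

Define numbers $w_\lambda(y)$ and $B_k(\lambda)$ by expanding $1/G_\lambda$ in
partial fractions and at infinity:
\[
\frac1{G_\lambda(z)}=z-\sum_{y\in\II_\lambda}\frac{w_\lambda(y)}{z-y}
=z-\sum_{k\ge2}B_k(\lambda)\,z^{1-k}.
\]
Thus
\begin{equation}\label{EqBoolean}
\sum_{y\in\II_\lambda}w_\lambda(y)\,y^j=B_{j+2}(\lambda)\qquad(j\ge0).
\end{equation}
Inverting the series $G_\lambda$ shows that the \emph{Boolean cumulant} $B_k$ is
a universal polynomial in $\ZZ[M_2,M_3,\dots]$, homogeneous of degree $k$ when
$M_j$ has degree $j$. For instance, $B_2=M_2$, $B_3=M_3$ and $B_4=M_4-M_2^2$.

The \emph{free cumulants} $R_k(\lambda)$ are determined by
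\begin{equation}\label{EqFree}
M_k=\sum_{\pi}\ \prod_{b\in\pi}R_{|b|},
\end{equation}
where $\pi$ runs over the non-crossing partitions of $\{1,\dots,k\}$. In
particular $R_1=0$.

\subsection{Kerov polynomials}

The polynomials $L_\mu$ and $K_\mu$ are defined, for each $\alpha$, by requiring
that, as functions on all Young diagrams,
\[\Ch_\mu=L_\mu(M_2,M_3,\dots)=K_\mu(R_2,R_3,\dots).\]
Their existence will be part of what we prove. Their uniqueness is the following
well-known lemma, whose proof we include for completeness.

\begin{lemma}\label{LemUnique}
For each $\alpha>0$, the functions $M_2,M_3,\dots$ are algebraically
independent, and so are $R_2,R_3,\dots$.
\end{lemma}

\begin{proof}
For $\ell(\lambda)\le n$, put $u_i=a\lambda_i-i/a$. Then
$G_\lambda(z)=(z+n/a)^{-1}\prod_{i=1}^n(z-u_i)/(z-u_i-a^{-1})$. Expanding
$\log(zG_\lambda)$ shows that $M_k$ equals $a^{-1}p_{k-1}(u)$ plus a polynomial in
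$p_1(u),\dots,p_{k-2}(u)$. So $M_2,\dots,M_{n+1}$ are algebraically independent
polynomials in $u$. The points $u$ coming from partitions are Zariski dense in
$\mathbb R^n$, and $n$ is arbitrary. This proves the first claim, and the second
follows because \eqref{EqFree} is unitriangular.
\end{proof}

\subsection{Two classical facts}

\begin{fact}[Laplace--Beltrami operator {\cite[Theorem 3.1]{Stanley}}]
\label{FactLB}
The operator
\[
D=\frac12\sum_{i,j\ge1}\big(q_{i+j}\partial_i\partial_j+q_iq_j\partial_{i+j}\big)
-\frac\gamma2\sum_{i\ge1}(i-1)\,q_i\partial_i
\]
satisfies $DJ_\lambda=c(\lambda)J_\lambda$, where $c(\lambda)$ is the sum of the
contents of the south-west vertices of all boxes of $\lambda$.
\end{fact}

Here $aD$ is the usual operator $D_\alpha$, as displayed for example in
\cite[Section 2.2]{BDD}, written in the variables $q_k$.

\begin{fact}[Pieri rule in Kerov's form {\cite[Theorem 6.7]{Kerov}}]
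\label{FactPieri}
For every Young diagram $\lambda$,
\[\partial_1J_\lambda=\sum_{y\in\II_\lambda}w_\lambda(y)\,J_{\lambda\setminus y}.\]
\end{fact}

This is the textbook rule \cite[VI, (6.24)]{Macdonald} for one box, with the
products of hook lengths telescoped. Let us match it with Kerov's wording. Let
$(P_\lambda)$ and $(Q_\lambda)$ be the usual dual Jack bases, and write
$p_1P_\nu=\sum_\lambda\varkappa(\nu,\lambda)P_\lambda$ and
$p_1^n=\sum_{\lambda\vdash n}\dim_\alpha(\lambda)P_\lambda$. Kerov's theorem says
that
\[
\varkappa(\nu,\lambda)\,\frac{\dim_\alpha(\nu)}{\dim_\alpha(\lambda)}
=\frac{w_\lambda(y)}{n}\qquad\text{for }\lambda\vdash n,\ \nu=\lambda\setminus y.
\]
The adjoint of $p_1$ for the Jack scalar product is $\alpha\partial_1$. Therefore
$\alpha\partial_1Q_\lambda=\sum_\nu\varkappa(\nu,\lambda)Q_\nu$ and
$\dim_\alpha(\lambda)=\alpha^nn!\,\varepsilon(Q_\lambda)$. The latter means that
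$J_\lambda=\alpha^nn!\,Q_\lambda/\dim_\alpha(\lambda)$, and Fact~\ref{FactPieri}
follows.

\section{Polynomiality}\label{SectPol}

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 3.1]{DF2013}}]\label{ThMain}
For every partition $\mu$, the polynomials $L_\mu$ and $K_\mu$ exist. The
coefficient of $M_\rho$ in $L_\mu$ and the coefficient of $R_\rho$ in $K_\mu$ are
given, for all $\alpha>0$, by polynomials in $\QQ[\gamma]$ of degree at most
\[
\min\big(\,|\mu|+\ell(\mu)-|\rho|,\ \ |\mu|-\ell(\mu)-(|\rho|-2\ell(\rho))\,\big).
\]
These polynomials are even if $|\mu|+\ell(\mu)-|\rho|$ is even, and odd
otherwise.
\end{theorem}

We work in the polynomial ring $\cA=\QQ[\gamma,M_2,M_3,\dots]$, in which $\gamma$
and the $M_k$ are indeterminates, and we keep the conventions $M_0=1$, $M_1=0$.
Once $\alpha$ is chosen, an element $F\in\cA$ has a value $F(\lambda)$ on each
Young diagram.

\subsection{A formula for Jack characters}\label{SubsectFormula}

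Comparing coefficients in \eqref{EqRemove}, we see that removing a box replaces
$M_k$ by $M_k-N_k$, where
\begin{equation}\label{EqN}
N_k=\sum_{r+s+t=k-2}y^r(y+\gamma)^sM_t\ \in\cA[y].
\end{equation}
Let $S\colon\cA\to\cA[y]$ be the $\QQ[\gamma]$-algebra morphism
$M_k\mapsto M_k-N_k$. Let $\Phi\colon\cA[y]\to\cA$ be the $\cA$-linear map
$y^j\mapsto B_{j+2}$. We define $\QQ[\gamma]$-linear operators on $\cA$ by
\[
XF=\Phi(SF),\qquad YF=\Phi\big((y+\gamma)\,SF\big),\qquad
X_1=X,\qquad X_{k+1}=\tfrac1k\,(YX_k-X_kY).
\]
They do not depend on the choice of $\alpha$. By \eqref{EqBoolean},
\begin{equation}\label{EqXY}
(XF)(\lambda)=\sum_{y\in\II_\lambda}w_\lambda(y)\,F(\lambda\setminus y),\qquad
(YF)(\lambda)=\sum_{y\in\II_\lambda}w_\lambda(y)\,(y+\gamma)\,F(\lambda\setminus y).
\end{equation}

\begin{proposition}\label{PropFormula}
For all partitions $\mu=(\mu_1,\dots,\mu_\ell)$ and $\lambda$, and all
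$\alpha>0$,
\[\Ch_\mu(\lambda)=(X_{\mu_1}\cdots X_{\mu_\ell}\,1)(\lambda).\]
\end{proposition}

\begin{proof}
Put $E=[\partial_1,D]$. From $[\partial_k,q_k]=k$ we get
\[E=\sum_{j\ge1}q_j\partial_{j+1},\qquad[\partial_k,E]=k\,\partial_{k+1}.\]
Since $c(\lambda)-c(\lambda\setminus y)=y+\gamma$, Facts~\ref{FactLB}
and~\ref{FactPieri} give
\begin{equation}\label{EqE}
EJ_\lambda=\sum_{y\in\II_\lambda}w_\lambda(y)\,(y+\gamma)\,J_{\lambda\setminus y}.
\end{equation}

For $F\in\cA$, let $f\mapsto(F\mid f)$ be the linear form on $\Sym$ with
$(F\mid J_\lambda)=F(\lambda)$ for all $\lambda$. Comparing \eqref{EqXY} with
Fact~\ref{FactPieri} and \eqref{EqE}, we obtain
\[(XF\mid f)=(F\mid\partial_1f),\qquad(YF\mid f)=(F\mid Ef).\]
It follows by induction that $(X_kF\mid f)=(F\mid\partial_kf)$ for all $k$, $F$
and $f$, because
\[
k\,(X_{k+1}F\mid f)=(F\mid\partial_kEf-E\partial_kf)=k\,(F\mid\partial_{k+1}f).
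\]
Finally, $(1\mid f)=\varepsilon(f)$ by \eqref{EqCh}. Hence
$(X_{\mu_1}\cdots X_{\mu_\ell}1\mid J_\lambda)
=\varepsilon(\partial_\mu J_\lambda)=\Ch_\mu(\lambda)$.
\end{proof}

By Lemma~\ref{LemUnique}, $L_\mu=X_{\mu_1}\cdots X_{\mu_\ell}1\in\cA$. This
proves existence and polynomiality.

\begin{example}
We have $N_2=1$ and $N_3=2y+\gamma$. Put $C=M_3+\gamma M_2$. Then $X1=M_2$,
$Y1=C$, $YX1=(M_2-1)C$ and $XY1=(M_2-2)C$, so that $L_{(2)}=C=R_3+\gamma R_2$.
One more commutator gives
\[L_{(3)}=M_4-2M_2^2+3\gamma M_3+(1+2\gamma^2)M_2
=R_4+3\gamma R_3+(1+2\gamma^2)R_2,\]
in agreement with the table in \cite{DF2013}.
\end{example}

\subsection{Gradation}\label{SubsectGrad}

Let $\delta_k=\partial/\partial M_k$. A \emph{differential operator} is a possibly
infinite sum $T=\sum_\sigma T_\sigma\delta_\sigma$ over partitions $\sigma$ with no
part equal to $1$, where $T_\sigma\in\cA$. It acts on $\cA$, since a given
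polynomial is killed by all but finitely many $\delta_\sigma$. We give the
\emph{monomials} $\gamma^dM_\rho\delta_\sigma$ two degrees, extended additively
from the table
\[
\begin{array}{c|ccc}
&\gamma&M_k&\delta_k\\\hline
\deg_1&1&k&2-k\\
\deg_2&1&k-2&2-k
\end{array}
\]
Thus $\deg_2=\deg_1-2\ell(\rho)$. We say that $T$ has \emph{type} $(m,n)$ if each
of its monomials satisfies
\[\deg_1\in\{m,m-2,m-4,\dots\}\qquad\text{and}\qquad\deg_2\le n.\]

\begin{lemma}\label{LemXY}
$X$ and $Y$ are differential operators of types $(2,0)$ and $(3,1)$.
\end{lemma}

\begin{proof}
By Taylor's formula,
\[
X=\sum_\sigma\frac{(-1)^{\ell(\sigma)}}{\prod_km_k(\sigma)!}\,
\Phi(N_\sigma)\,\delta_\sigma,
\]
and $Y$ is the same sum with $\Phi((y+\gamma)N_\sigma)$ in place of
$\Phi(N_\sigma)$. Set $\deg_1y=1$. By \eqref{EqN}, $N_\sigma$ is homogeneous of
degree $|\sigma|-2\ell(\sigma)=-\deg_1\delta_\sigma$, and $\Phi$ raises $\deg_1$ by
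$2$. So $\deg_1$ equals $2$ on every monomial of $X$ and $3$ on every monomial of
$Y$. The $B_k$ have no constant term, so all these monomials have
$\ell(\rho)\ge1$, that is, $\deg_2\le\deg_1-2$.
\end{proof}

\begin{lemma}\label{LemLeibniz}
If $T$ has type $(m,n)$ and $T'$ has type $(m',n')$, then $TT'$ has type
$(m+m',n+n')$ and $[T,T']$ has type $(m+m'-2,n+n')$.
\end{lemma}

\begin{proof}
By the Leibniz rule, the composition of two monomials
$\gamma^dM_\rho\delta_\sigma$ and $\gamma^{d'}M_{\rho'}\delta_{\sigma'}$ is a sum
over all ways of pairing some factors $\delta_k$ of the first with distinct
factors $M_k$ of the second, with equal indices in each pair. Each term is
$\gamma^{d+d'}M_\rho M_{\rho'}\delta_\sigma\delta_{\sigma'}$ with the paired factors
erased. Erasing a pair lowers $\deg_1$ by $2$ and leaves $\deg_2$ unchanged. This
proves the first claim. The term with no pair is the same in both orders and
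cancels in the commutator, which proves the second.

Infinite sums cause no difficulty. A contribution to the coefficient of
$\delta_\tau$ in $TT'$ requires $\sigma'\subseteq\tau$ and
$\sigma\subseteq\tau\cup\rho'$ as multisets, which leaves finitely many choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
By the two lemmas and induction on $k$, the operator $X_k$ has type $(k+1,k-1)$.
So $T=X_{\mu_1}\cdots X_{\mu_\ell}$ has type
$(|\mu|+\ell(\mu),|\mu|-\ell(\mu))$. By Proposition~\ref{PropFormula},
$L_\mu=T1=T_\emptyset$ is the part of $T$ with no derivative. Hence every
monomial $\gamma^dM_\rho$ of $L_\mu$ satisfies
\begin{equation}\label{EqBounds}
|\mu|+\ell(\mu)-|\rho|-d\in\{0,2,4,\dots\},\qquad
d+|\rho|-2\ell(\rho)\le|\mu|-\ell(\mu).
\end{equation}
This is the statement for $L_\mu$. By \eqref{EqFree}, $M_\rho$ is an integer
combination of products $R_\tau$ with $|\tau|=|\rho|$ and
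$\ell(\tau)\ge\ell(\rho)$. Replacing $\rho$ by such a $\tau$ preserves
\eqref{EqBounds}, which gives the statement for $K_\mu$.
\end{proof}

\section{Applications}\label{SectApp}

The first two deductions follow \cite{DF2013}. Both use that $a\gamma=1-\alpha$
and that, by \eqref{EqBounds}, the integer
\[e=|\mu|-\ell(\mu)-(|\rho|-2\ell(\rho))-d\]
is even and non-negative for every monomial $\gamma^dM_\rho$ of $L_\mu$ and every
monomial $\gamma^dR_\rho$ of $K_\mu$.

\subsection{Lassalle's normalization}

\begin{proof}[Proof of Theorem~\ref{ThmIntro}]
Lassalle's character is $a^{|\mu|-\ell(\mu)}\Ch_\mu$ and his free cumulants are
$a^{-k}R_k$. In these variables, a monomial $\gamma^dR_\rho$ of $K_\mu$
contributes a rational multiple of
\[a^{|\mu|-\ell(\mu)+|\rho|}\gamma^d
=\alpha^{e/2+|\rho|-\ell(\rho)}(1-\alpha)^d,\]
which is a polynomial in $\alpha$.
\end{proof}

\subsection{Lapointe--Vinet theorem}

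\begin{corollary}[\cite{LV}]
The coefficients of $J_\lambda$ in the power-sum basis, and hence in the monomial
basis, are polynomials in $\alpha$.
\end{corollary}

\begin{proof}
For $y\in\II_\lambda$ we have $ay\in\ZZ[\alpha]$, and \eqref{EqN} gives
\[
a^{k-2}M_k(\lambda)=a^{k-2}M_k(\lambda\setminus y)
+\sum_{r+s+t=k-2}(ay)^r(ay+a\gamma)^s\,a^tM_t(\lambda).
\]
By induction on $|\lambda|+k$, we get $a^{k-2}M_k(\lambda)\in\ZZ[\alpha]$ for
$k\ge2$. For $|\mu|=|\lambda|$, the number
$z_\mu\theta_\mu(\lambda)=a^{|\mu|-\ell(\mu)}\Ch_\mu(\lambda)$ is a rational
combination of the products
$\alpha^{e/2}(1-\alpha)^d\prod_ia^{\rho_i-2}M_{\rho_i}(\lambda)$. These all lie in
$\ZZ[\alpha]$.
\end{proof}

\subsection{Cumulants of Jack characters}

Define $\kappa_\mu\in\cA$, for non-empty $\mu$, by
$L_\mu=\sum_\pi\prod_{b\in\pi}\kappa_{(\mu_i)_{i\in b}}$, where $\pi$ runs over
the set partitions of $\{1,\dots,\ell(\mu)\}$.

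\begin{corollary}[\'Sniady \cite{Sniady}]
Every monomial of $\kappa_\mu$ satisfies $\deg_1\le|\mu|-\ell(\mu)+2$.
\end{corollary}

\begin{proof}
Expand $X_{\mu_1}\cdots X_{\mu_\ell}1$ by the Leibniz rule. A term consists of a
monomial from each $X_{\mu_i}$, together with a pairing of all the factors
$\delta_k$ with distinct factors $M_k$ further to the right. The pairs are the
edges of a graph on $\{1,\dots,\ell\}$. Choosing a term amounts to choosing the
vertex sets of the components and a connected term on each of them, and the
contributions multiply. So the sums of connected terms satisfy the relations
that define $\kappa_\mu$, and therefore equal it. A connected term has at least
$\ell-1$ pairs, and each pair lowers $\deg_1$ by $2$. Thus
$\deg_1\le|\mu|+\ell-2(\ell-1)$.
\end{proof}

\end{document}
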